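\documentclass[letterpaper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf 1}
\newcommand{\lb}{\underline b}
\newcommand{\ub}{\overline b}

\title{Targeting Without Transfers\\ Admits No Simple Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer who cannot use transfers allocates $N$ kinds of goods to privately informed agents and maximizes utilitarian welfare. With two goods, three options are known to suffice. I show that with many goods no simple class of mechanisms is even approximately optimal, and that this remains true when values are independent across goods. Every class closed under rescaling and deleting goods either approximates all mechanisms arbitrarily well or guarantees only an exponentially small share of optimal welfare. A class of dimension $M$ guarantees a share of at most $\exp(-\Omega(N/\log M))$, and menus with $M$ options match this bound up to a factor $O((\log\log M)^2)$ in the exponent. Approximating optimal welfare within $2^{N^{1-\varepsilon}}$ is PSPACE-hard. By contrast, when payments are available, even burnt ones, independence is known to make simple mechanisms optimal up to a constant.
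\end{abstract}

\section{Introduction}

Programs that hand out housing, food, or school seats rarely charge for them, and they usually run on short rulebooks: a waitlist for each development, a budget of points, a ranked list of options. Anyone recommending such a rule would like to know how much it gives up. If the aim is to reach the people who need the goods most, the natural yardstick is the best incentive-compatible mechanism that also does without money.

\citet{tok} studies this benchmark in a large market. He characterizes when it is attained by a menu of \emph{pure options}, each containing one kind of good, or equivalently by a competitive equilibrium with equal incomes. He also proves that with two goods it always suffices to add a single bundle. For more goods he leaves the optimum open, and proposes looking at restricted classes of menus. Since exact solutions to multidimensional screening problems can be arbitrarily complicated, the realistic hope is that some simple class is always close to optimal. There is good precedent for this when values are independent across goods. A monopolist then earns a constant share of optimal revenue by selling either separately or as one bundle \citep{bilw}. A planner who can screen only with wasteful ordeals likewise obtains a constant share of optimal surplus from simple mechanisms \citep{glt,clw}.

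This paper shows that nothing of the kind holds without transfers. The reason is that \emph{approximation errors multiply}. To offer a generous amount of a scarce good to a few needy agents, the designer must keep everyone else from claiming it. She cannot charge for it, so she must draw the others away with attractive offers of more plentiful goods. Those offers tempt still larger groups, who must be drawn away in turn. If her mechanism is slightly ill-suited to each of these tasks, the losses compound.

I develop this idea in three directions. The first result is a dichotomy. Take any class of mechanisms that is closed under rescaling and under deleting a good. Either the class contains arbitrarily good approximations of \emph{every} mechanism, or there are economies with independent values in which its best member attains an exponentially small share of optimal welfare. The second case includes pure options with any fixed number of bundles, pseudomarkets with quantity caps and several currencies, and all ordinal mechanisms.

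The second result measures how much welfare a given amount of complexity can buy. Any class of dimension $M$, in the sense used in learning theory, guarantees at most a share $\exp(-\Omega(N/\log M))$ with $N$ goods. A constant share therefore requires exponential complexity, in whatever language the mechanism is written. The bound is nearly tight: explicit menus with $M$ options match it up to a factor $O((\log\log M)^2)$ in the exponent, even with correlated values. Thus, in the worst case, neither independence nor a cleverer format helps much.

The third result concerns computation. Given the value distribution of each good, it is PSPACE-hard to approximate optimal welfare within a factor $2^{N^{1-\varepsilon}}$. Unless the polynomial hierarchy collapses, a mechanism that does this well need not even have a description of polynomial length.

These are worst-case statements, and the economies behind them contain very rare groups. I show that this feature is unavoidable, and that the competitive mechanism attains a share $1-1/e$ when goods are independent and symmetric. The message is that simple mechanisms without transfers must be justified by assumptions on the population, and that independence is not such an assumption.

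After a review of related work in Section~\ref{sec:lit}, Section~\ref{sec:model} sets up the model and Section~\ref{sec:ex} gives two examples. Section~\ref{sec:ladders} introduces the main tool. Sections~\ref{sec:dich}--\ref{sec:comp} state the three results, and Section~\ref{sec:disc} discusses them. Section~\ref{sec:proof} proves the dichotomy; the remaining proofs are in the appendix.

\section{Related literature}\label{sec:lit}

Much of the work on allocation without money studies pseudomarkets \citep{hz,budish}. A smaller literature maximizes cardinal welfare, including \citet{miralles} for two goods and \citet{as} for large markets. The closest paper is \citet{tok}, whose model I adopt and from whom I take the idea of using bundles to screen. He identifies economies in which a given simple mechanism is exactly optimal. I ask what any class of mechanisms can guarantee across economies.

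A second literature compares simple and optimal mechanisms when payments are allowed. With correlated values, finite menus can earn a vanishing share of optimal revenue \citep{briest,hn}. With independent values, simple mechanisms and menus of polynomial size earn a constant share \citep{bilw,bgn}. \citet{glt} and \citet{clw} recently proved constant guarantees for consumer surplus with burnt payments. Both combine a payment-free mechanism with one that uses payments, so they do not say whether a simple payment-free mechanism approximates the best payment-free one. My results answer that question in the negative.

Other papers show that \emph{exactly} optimal mechanisms are complex. Almost any mechanism is uniquely optimal for some type distribution \citep{ln}, optimal menus are generically infinite \citep{lnp}, and exact revenue maximization is \#P-hard with independent values \citep{ddt}. Theorem~\ref{thm:dich} is an approximate counterpart of the first of these findings that holds under independence. Strong inapproximability of revenue is known for buyers with non-additive valuations \citep{cdw,cw}. To my knowledge, Theorem~\ref{thm:hard} is the first exponential inapproximability result for Bayesian mechanism design with additive, independent values.

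Several techniques are borrowed. Measuring simplicity by a learning-theoretic dimension follows \citet{mr}. Hiding information in many nearly disjoint sets is a standard route to lower bounds \citep{bh,dhn}. Shrinking options slightly to steer choices is the analogue of the price discount used in \citet{bbhm}. The hardness proof starts from the games against nature of \citet{papa}. The new ingredient is a way to impose a chain of exact incentive requirements using independent values.

\section{Model}\label{sec:model}

I use the model of \citet{tok}. An \emph{economy} consists of supplies $s\in\R^N_{++}$ of $N\ge2$ goods and a continuum of agents of total mass one. Their private values form a bounded random vector $V\in\R^N_+$, and every good is valued by a positive mass of agents. An allocation rule $y$ maps value profiles to $\R^N_+$. It is \emph{feasible} if
\[
v\cdot y(v)\ge v\cdot y(v')\quad\text{for all types }v,v',\qquad\text{and}\qquad \E[y(V)]\le s .
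\]
Its welfare is $\E[V\cdot y(V)]$, and $\OPT$ is the supremum of welfare over feasible rules. An economy is \emph{independent} if the coordinates of $V$ are independent. It is \emph{smooth} if it is independent and each $V_j$ has an infinitely differentiable, strictly positive density on some interval $[0,\bar v_j]$.

It is convenient to work with menus. A \emph{menu} is a nonempty compact set $X\subset\R^N_+$ of options. Its indirect utility and welfare are
\[
U_X(v):=\max_{x\in X}v\cdot x,\qquad W(X):=\E[U_X(V)].
\]
The function $U_X$ is nondecreasing, convex, and homogeneous of degree one, and hence subadditive. Writing $e_j$ for the $j$th unit vector, $U_X(e_j)$ is the largest amount of good $j$ on offer. A menu is \emph{feasible} if agents can pick favorite options, randomizing when indifferent, without exceeding supply. Every feasible rule is bounded, since $y_j(v')\le v\cdot y(v)/v_j$ whenever $v_j>0$. It therefore arises from a menu, namely the closure of its range, and $\OPT$ is the supremum of $W$ over feasible menus. Throughout, $|x|:=\sum_jx_j$, and $\one_S$ is the indicator vector of a set $S$ of goods.

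\begin{definition}
A \textbf{class} $\C$ specifies a set $\C_N$ of menus over $N$ goods for each $N\ge1$. Its \textbf{guarantee} with $N$ goods is
\[
\rho(\C_N):=\inf_{\text{smooth economies}}\ \ \sup_{X\in\C_N\text{ feasible}}\ \frac{W(X)}{\OPT},
\]
where the supremum of the empty set is zero.
\end{definition}

\subsection{Discussion of the model}

The definition is generous to the class. The designer knows the economy and picks the best member for it, and only smooth economies are considered. These satisfy Assumption~1 of \citet{tok}, because the density of $V/|V|$ is then positive and Lipschitz.

If the class is closed under rescaling, assigning agents at random to different members improves the guarantee by at most a factor $N$. Indeed, let the \emph{load} of a menu be the largest ratio of a good's use to its supply. Dividing a menu by its load makes it feasible, and any lottery that respects supply has expected load at most $N$.

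Finally, the continuum and the divisibility of goods are inessential. The next observation is a version of the usual ex ante relaxation \citep{alaei}.

\begin{proposition}\label{prop:finite}
Suppose $ks$ is an integer vector. Consider $n$ agents whose values are independent copies of $V$, and $ks_j$ indivisible copies of each good $j$. If $x$ is the interim allocation rule of a symmetric Bayesian incentive-compatible mechanism, then $(n/k)x$ is feasible. Conversely, if $y$ is feasible and $k|y(v)|\le2n$ for all $v$, then $ky/(4n)$ is the interim rule of such a mechanism, one that gives each agent at most one item.
\end{proposition}

The economies I construct have rational supplies. Up to a factor of four, the negative results therefore extend to sufficiently large finite markets with additive or unit-demand agents.

\section{Examples}\label{sec:ex}

Two examples convey the main force. They are described informally here, and Lemma~\ref{lem:ladder} below makes them exact.

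\begin{example}\label{ex:one}
There are four goods, each much scarcer than the one before. Good $1$ has supply one, and nearly all agents care only about it. Three successively rarer groups have values almost proportional to
\[
e_1+e_2,\qquad e_1+e_3,\qquad e_2+e_3+e_4 .
\]
Their masses far exceed the supplies of goods $2$, $3$, and $4$, respectively, but are far below the supplies of the preceding goods. A last group, rare even relative to the supply of good $4$, values that good so highly that it accounts for nearly all welfare.
\end{example}

The designer wants to make $U_X(e_4)$ large. However, each of the three groups must be content without the scarcest good it likes. Up to small errors, she needs $U_X(e_1)\le1$ and
\[
U_X(e_1+e_2)=U_X(e_1),\quad U_X(e_1+e_3)=U_X(e_1),\quad U_X(e_2+e_3+e_4)=U_X(e_2+e_3).
\]
With pure options $q_je_j$, this forces $q_2,q_3\le q_1\le1$ and $q_4\le\max\{q_2,q_3\}\le1$. The menu $\{e_1,\ e_2+e_3,\ 2e_4\}$ meets the same requirements and doubles welfare. In \citet{tok}, a bundle rewards the needy agents who choose it. Here they never choose it: its purpose is to divert their competitors.

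\begin{example}\label{ex:two}
Add three still scarcer goods and repeat the construction, with good $4$ in the role of good $1$. After $R$ rounds there are $3R+1$ goods, and the needy agents want the last one. Pure options can offer them one unit of it, while a menu with $R$ bundles can offer them $2^R$ units.
\end{example}

These examples appear to rely on correlation, since each group has its own pattern of values. But choices depend only on the direction of $v$, so each group can be placed at its own scale. The first group consists of the agents whose value for good $1$ happens to be small. The next consists of those whose values for goods $1$ and $2$ happen to be smaller still, and so on. Such groups arise naturally from independent draws.

\section{Ladders}\label{sec:ladders}

I now describe a general family of such requirements. Goods are sorted into blocks from plentiful to scarce, and each block comes with a set of types who must be kept away from it.

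\begin{definition}
A \textbf{ladder} is an ordered partition of the goods into blocks $B_0=\{1\},B_1,\dots,B_h=\{N\}$, together with a \textbf{rung} $T_r$ for each $r=1,\dots,h$. A rung is a nonempty set of nonzero vectors of the form
\begin{equation}\label{eq:rung}
T_r=\Big\{\theta\in\prod_jA_{rj}:\ \sum_j\kappa_{rj}(\theta_j)\le K_r\Big\}.
\end{equation}
Here each $A_{rj}\subset\R_+$ is finite and equals $\{0\}$ if $j$ lies in a block after $B_r$. The weights $\kappa_{rj}(\cdot)$ and the threshold $K_r$ are integers.
\end{definition}

Let $\theta^{<r}$ be the vector $\theta$ with the coordinates in $B_r,\dots,B_h$ set to zero. A menu $X$ is \emph{admissible} for the ladder if
\[
U_X(e_1)=1\qquad\text{and}\qquad U_X(\theta)=U_X(\theta^{<r})\quad\text{for all }r\text{ and }\theta\in T_r .
\]
The following lemma says that maximizing $U_X(e_N)$ over admissible menus is, up to an arbitrarily small error, the designer's problem in some independent economy.

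\begin{lemma}\label{lem:ladder}
Fix a ladder, $\delta\in(0,1)$, and $0<\lb\le1\le\ub$. There are a smooth economy and a number $Z>0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every feasible menu $X$ satisfies $W(X)\le Z\,(U_X(e_N)+\delta)$, as well as
\[
U_X(e_1)\le1+\delta\qquad\text{and}\qquad U_X(\theta)\le U_X(\theta^{<r})+\delta\quad\text{for all }r\text{ and }\theta\in T_r .
\]
\item If $X$ is admissible and $\lb\le U_X(e_j)\le\ub$ for all $j$, then $\OPT\ge(1-\delta)Z\,U_X(e_N)$.
\end{enumerate}
Some independent economy with finite support also has these properties. For rational data, with weights and thresholds written in unary, this economy and $Z$ can be computed in polynomial time.
\end{lemma}

The threshold form \eqref{eq:rung} is what makes independence possible. If the probability of each value decays rapidly in its weight, then every single element of $T_r$ is far more likely than the whole complement of $T_r$. The supply of block $B_r$ is placed between these two probabilities. It is then negligible for the types in $T_r$ and ample for the rarer ones.

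\section{Which classes are approximately optimal?}\label{sec:dich}

\begin{definition}
A class $\C$ is \textbf{hereditary} if each $\C_N$ is closed under multiplication by positive scalars, and deleting a good from all options of a menu in $\C_N$ gives a menu with the same indirect utility as some member of $\C_{N-1}$. It is \textbf{universal} if, for every $N$, the indirect utility of every menu over $N$ goods is a uniform limit, on the unit simplex, of indirect utilities of members of $\C_N$.
\end{definition}

Heredity says only that a format remains available when quantities are scaled or a good is withdrawn. Universality says that the format imposes essentially no restriction.

\begin{theorem}\label{thm:dich}
Let $\C$ be a hereditary class. If $\C$ is universal, then $\rho(\C_N)=1$ for every $N\geq2$. Otherwise, there is $c>0$ such that $\rho(\C_N)\le e^{-cN}$ for all sufficiently large $N$.
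\end{theorem}

Thus, no hereditary class guarantees half of optimal welfare, or even a share $N^{-100}$, unless it can approximate every mechanism. Missing a single two-good menu is enough to cause an exponential loss.

\begin{corollary}\label{cor:classes}
For fixed $k$, each of the following classes has an exponentially small guarantee:
\begin{enumerate}[label=(\roman*)]
\item menus of pure options and at most $k$ bundles;
\item pseudomarkets with $k$ currencies and quantity caps, that is, menus of the form $\{x:\ 0\le x\le\bar x,\ p^i\cdot x\le b_i\text{ for }i=1,\dots,k\}$ with nonnegative prices and budgets;
\item ordinal mechanisms, whose indirect utility is linear on each set of profiles that rank the goods in the same way.
\end{enumerate}
\end{corollary}

\begin{proof}
Each class is hereditary. With two goods, its indirect utilities are maxima of a bounded number of linear functions, and so are their limits. The menu $\{x\ge0:\|x\|_2\le1\}$ is not of this kind.
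\end{proof}

\subsection{Errors multiply}

The theorem rests on a quantitative statement. A \emph{test} on a set of goods $D$ consists of a menu $Q$ over $D$, with $U_Q(e_j)>0$ for all $j\in D$, and a nonempty finite set of profiles $P\subset\R^D_{++}$. I regard these profiles as having value zero outside $D$. The \emph{score} of a menu $X$ on the test is
\[
\phi(X):=\frac{\min_{w\in P}U_X(w)/U_Q(w)}{\max_{w\in P}U_X(w)/U_Q(w)}\in[0,1],
\]
with $0/0:=0$. The score is one when $U_X$ is a positive multiple of $U_Q$ on $P$.

\begin{proposition}\label{prop:mult}
Fix $R\ge1$ tests on disjoint sets of goods, with scores $\phi_1,\dots,\phi_R$, and suppose at least $R+1$ goods belong to no test. For every $\delta>0$ there is a smooth economy in which every feasible menu $X$ satisfies
\[
\frac{W(X)}{\OPT}\le\prod_{r=1}^R\phi_r(X)+\delta .
\]
\end{proposition}

To see the idea, place a test between a more plentiful good $c$ and a scarcer good $c'$. One rung ensures that no test profile is treated better than the amount of $c$ permits. A second ensures that the amount of $c'$ is limited by the worst-treated test profile. The amount that can be offered therefore shrinks by the score each time a test is crossed.

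\section{Complexity and welfare}\label{sec:dim}

Theorem~\ref{thm:dich} is silent about universal classes, such as pseudomarkets in which the number of currencies is unrestricted. For these, the question is how complex the mechanism must be.

\begin{definition}
A set of menus $\C_N$ \textbf{shatters} a finite set of profiles $P\subset\R^N_+$ if for every $P'\subseteq P$ some $X\in\C_N$ satisfies $U_X(w')>U_X(w)$ for all $w'\in P'$ and $w\in P\setminus P'$. Its \textbf{dimension} is the supremum of the sizes of the sets it shatters.
\end{definition}

The dimension is at most the VC dimension of the sets $\{v:U_X(v)>t\}$ with $X\in\C_N$ and $t\in\R$, and it is small under the usual notions of simplicity. For menus with at most $M$ options, these sets are unions of $M$ half-spaces, so the dimension is $O(NM\log(3M))$ \citep{behw}. For menus described by linear programs with $M$ variables and $M$ constraints, it is polynomial in $M$ \citep{gj}. For menus that are described up to scale by $M$ bits, in any language, it is $O(M)$, because one menu separates at most $|P|+1$ subsets of $P$.

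\begin{theorem}\label{thm:dim}
\begin{enumerate}[label=(\roman*)]
\item If $\C_N$ has dimension at most $M\ge1$, then
\[
\rho(\C_N)\le(7/8)^{\lfloor(N-1)/(2d+1)\rfloor},\qquad\text{where }d:=\lceil8\ln(M+1)\rceil .
\]
\item In any economy, independent or not, for every feasible menu $X$ and every $k\in\{1,\dots,N\}$ there is a feasible menu $Y$ with at most $N(8k^2)^k$ options such that
\[
U_Y(v)\ge\frac{(8k^2)^{-\lceil N/k\rceil}}{2N}\,U_X(v)\qquad\text{for all }v .
\]
\end{enumerate}
\end{theorem}

For part (i), a test on $O(\log M)$ goods can already encode more information than the class can express, and there is room for about $N/\log M$ such tests. Part (ii) reverses this logic. It sorts the goods into groups of $k$, approximates the menu finely within each group, and replaces all earlier groups by a single bundle. A loss is then incurred only once per group. Together, the two parts nearly determine the value of a larger menu.

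\begin{corollary}\label{cor:size}
There are constants $c,C>0$ such that, whenever $N^2\le M\le2^{cN}$, the guarantee $\rho$ of menus with at most $M$ options satisfies
\[
\exp\Big(-C\,\frac{N(\log\log M)^2}{\log M}\Big)\ \le\ \rho\ \le\ \exp\Big(-c\,\frac{N}{\log M}\Big).
\]
\end{corollary}

The lower bound also holds with correlated values, and the upper bound holds for every class of dimension at most $M$. In particular, classes of polynomial dimension guarantee only $\exp(-\Omega(N/\log N))$, and a constant guarantee requires dimension $2^{\Omega(N)}$.

\section{Computation}\label{sec:comp}

The economies behind Theorem~\ref{thm:dim} are themselves more complex than the class they defeat. One might hope that an economy with a short description has a good mechanism with a short description. The next result rules this out under a standard complexity assumption. Here an independent economy with finite support is given by listing, as rationals in binary, the supplies and each good's possible values and their probabilities.

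\begin{theorem}\label{thm:hard}
Fix $\varepsilon\in(0,1)$ and consider independent economies with finite support.
\begin{enumerate}[label=(\roman*)]
\item It is PSPACE-hard to approximate $\OPT$ within a factor $2^{N^{1-\varepsilon}}$.
\item Suppose every such economy has a feasible allocation rule that attains a share $2^{-N^{1-\varepsilon}}$ of $\OPT$ and is computed by a Boolean circuit of size polynomial in the economy's description. Then $\mathrm{PSPACE}=\Sigma_3^p$, so the polynomial hierarchy collapses.
\end{enumerate}
\end{theorem}

Part (ii) applies however much time the designer spends finding her mechanism. For comparison, Corollary~\ref{cor:size} shows that some menu with $N^2$ options always attains a share $2^{-o(N)}$.

The proof lets a ladder play a game against nature. If a type can be diverted in either of two ways, the amount on offer is limited by the smaller of two utilities, which simulates a player's choice. Convexity of indirect utility simulates a coin flip. One copy of the game changes the amount on offer by a factor slightly above one, and stacking copies makes the gap exponential.

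\section{Discussion}\label{sec:disc}

\paragraph{Implications for market design.}
My results do not say that pseudomarkets or waitlists perform badly in any particular program. They say that a case for these mechanisms must use more than independence. The following proposition gives two conditions that suffice. Recall that the pure option mechanism of \citet{tok} offers options $q_je_j$ whose sizes clear all markets.

\begin{proposition}\label{prop:pos}
Consider a smooth economy.
\begin{enumerate}[label=(\roman*)]
\item If each pure option is chosen by a mass of at least $\mu$, the pure option mechanism gives every type at least a share $\mu$ of her utility under any feasible menu.
\item If values are identically distributed and supplies are equal, the pure option mechanism attains at least a share $1-1/e$ of $\OPT$.
\end{enumerate}
\end{proposition}

Large gains from a complex design thus require asymmetric goods, some of which serve very small groups. When they do, the design of the common options matters mainly through the competition it removes for the rare ones. The results also suggest a role for ordeals. An ordeal deters competitors directly, without tempting anybody else, so no chain of diversions is needed. This is consistent with the constant guarantees of \citet{glt} and \citet{clw}.

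\paragraph{Future directions.}
Three questions remain open. The exponents in Corollary~\ref{cor:size} differ by a factor $(\log\log M)^2$. I do not know whether the problem in Theorem~\ref{thm:hard} belongs to PSPACE. Finally, the distributions I construct have many modes at widely separated scales, and it would be useful to know what simple mechanisms guarantee for asymmetric goods under shape restrictions.

\section{Proof of Theorem \ref{thm:dich}}\label{sec:proof}

I first derive Proposition~\ref{prop:mult} from Lemma~\ref{lem:ladder}, and then deduce the theorem.

\paragraph{Encoding a test in two rungs.}
Let the tests be $(D_r,Q_r,P_r)$. Call the remaining goods $c_0,\dots,c_{R'}$, where $R\le R'\le N-1$. Order the blocks as
\[
\{c_0\},\ D_1,\ \{c_1\},\ D_2,\ \dots,\ D_R,\ \{c_R\},\ \{c_{R+1}\},\ \dots,\ \{c_{R'}\},
\]
and relabel the goods so that $c_0=1$ and $c_{R'}=N$. For $r>R$, the rung of $\{c_r\}$ is the singleton $\{e_{c_{r-1}}+e_{c_r}\}$.

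Now fix $r\le R$ and let $d:=|D_r|$. Rescaling an individual test profile does not affect the score. Since the profiles are strictly positive on $D_r$, we may therefore list them as $w^1,\dots,w^m$ so that each coordinate in $D_r$ is strictly increasing along the list, and so that $u^\ell:=U_{Q_r}(w^\ell)$ satisfies $1\le u^1<\dots<u^m$. For indices $\ell_0$ and $(\ell_j)_{j\in D_r}$ in $\{1,\dots,m\}$, define the rungs as follows:
\begin{align*}
\text{for }D_r:\quad&\Big\{u^{\ell_0}e_{c_{r-1}}+\sum_{j\in D_r}w_j^{\ell_j}e_j:\ \sum_{j\in D_r}(d+1)^{\ell_j}\le d(d+1)^{\ell_0}\Big\},\\
\text{for }\{c_r\}:\quad&\Big\{u^{\ell_0}e_{c_r}+\sum_{j\in D_r}w_j^{\ell_j}e_j:\ \sum_{j\in D_r}(d+1)^{m-\ell_j}\le d(d+1)^{m-\ell_0}\Big\}.
\end{align*}
Each coordinate's value determines its index, so both sets have the form \eqref{eq:rung}. Both contain the vectors whose indices are all equal. In the first set, $\ell_j\le\ell_0$ for every $j$, since otherwise one term would already exceed the right-hand side. In the second, $\ell_j\ge\ell_0$ for every $j$, for the same reason.

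\paragraph{An admissible menu.}
Let $X^*:=\{e_{c_0},\dots,e_{c_{R'}}\}\cup Q_1\cup\dots\cup Q_R$. A type in the rung of $D_r$ values the goods in $D_r$ at most as $w^{\ell_0}$ does. She obtains at most $u^{\ell_0}$ from $Q_r$, and exactly $u^{\ell_0}$ from $e_{c_{r-1}}$. A type in the rung of $\{c_r\}$ with $r\le R$ obtains $u^{\ell_0}$ from $e_{c_r}$, and at least that much from $Q_r$. The remaining rungs are immediate. Hence $X^*$ is admissible, with $U_{X^*}(e_N)=1$.

Apply Lemma~\ref{lem:ladder} with an error $\delta'$ and with bounds $\lb,\ub$ that $X^*$ satisfies. In the resulting economy, $\OPT\ge(1-\delta')Z$.

\paragraph{Bounding every feasible menu.}
Let $X$ be feasible and set $\beta_r:=U_X(e_{c_r})$. For $r\le R$, apply Lemma~\ref{lem:ladder}(i) to the vectors whose indices all equal $\ell$. By monotonicity of $U_X$,
\[
U_X(w^\ell)\le u^\ell\beta_{r-1}+\delta'\qquad\text{and}\qquad u^\ell\beta_r\le U_X(w^\ell)+\delta' .
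\]
Since $u^\ell\ge1$, it follows that
\[
\beta_r\le\min_\ell\frac{U_X(w^\ell)}{u^\ell}+\delta'
=\phi_r(X)\max_\ell\frac{U_X(w^\ell)}{u^\ell}+\delta'
\le\phi_r(X)\,\beta_{r-1}+2\delta' .
\]
Also $\beta_0\le1+\delta'$, and $\beta_r\le\beta_{r-1}+\delta'$ for $r>R$. Scores are at most one, so
\[
W(X)\le Z(\beta_{R'}+\delta')\le Z\Big(\prod_{r=1}^R\phi_r(X)+2N\delta'\Big).
\]
Taking $\delta'$ small proves Proposition~\ref{prop:mult}.

\paragraph{A class that is not universal fails some test.}
Suppose the menu $Q$ over $d$ goods cannot be approximated by $\C_d$. This remains true after adding a small amount of every good to every option, so assume $U_Q(e_j)>0$ for all $j$. Let $P^1\subseteq P^2\subseteq\cdots$ be nonempty finite sets of strictly positive profiles whose union is dense in the simplex. I claim that for some $n$ and some $\gamma\in(0,1)$, every member of $\C_d$ scores at most $\gamma$ on the test $(Q,P^n)$.

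If not, for each $n\geq2$ some $X_n\in\C_d$ scores at least $1-1/n$ on $(Q,P^n)$. Rescale it so that $\max_{P^n}U_{X_n}/U_Q=1$. Then $U_{X_n}\to U_Q$ on a dense subset of the simplex. Moreover, $U_{X_n}(w)\le U_Q(w)$ for a fixed strictly positive $w\in P^1$, so the menus $X_n$ are uniformly bounded. Their indirect utilities therefore share a Lipschitz constant and converge uniformly to $U_Q$, a contradiction.

For $N\ge d+2$, place this test on each of $R:=\lfloor(N-1)/(d+1)\rfloor$ disjoint sets of $d$ goods. By heredity, every member of $\C_N$ scores at most $\gamma$ on each. Proposition~\ref{prop:mult} gives $\rho(\C_N)\le\gamma^R$, and $R\ge N/(4(d+1))$.

\paragraph{A universal class loses nothing.}
Fix a smooth economy and a feasible menu $X$, and take $X_n\in\C_N$ with $U_{X_n}\to U_X$ uniformly on the simplex. At almost every type, all these convex functions are differentiable, and the option chosen from each menu is the gradient. At such types the gradients converge \citep[Theorem~24.5]{rock}, and they are uniformly bounded. Thus welfare and the use of each good converge to those under $X$. Since all supplies are positive, $t_nX_n$ is feasible for some $t_n\to1$, and $W(t_nX_n)\to W(X)$. \qed

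\appendix

\section{Omitted proofs from Sections \ref{sec:model}--\ref{sec:ladders}}

\subsection{Proof of Proposition \ref{prop:finite}}

An interim rule $x$ is incentive compatible and satisfies $n\E[x(V)]\le ks$, which gives the first claim. For the second, let an agent who reports $v$ request at most one item: with probability $ky_j(v)/(2n)$, she requests a uniformly random copy of good $j$. A truthful agent requests any given copy with probability at most $1/(2n)$. A request is therefore uncontested with probability at least $1/2$, whatever the requester reported. Grant only uncontested requests, and do so with the good-specific probability that makes the overall chance of success exactly $1/2$. The interim rule is $ky/(4n)$, which is incentive compatible because $y$ is. \qed

\subsection{Proof of Lemma \ref{lem:ladder}}

\emph{Step 1: The economy.}
By subtracting constants, assume that each $\kappa_{rj}$ has minimum zero, so that $K_r\ge0$. If $0\notin A_{rj}$, add it with weight $K_r+1$; this leaves $T_r$ unchanged. Add a rung $T_0:=\{e_1\}$ by setting $A_{01}:=\{0,1\}$, $\kappa_{01}(1):=0$, $\kappa_{01}(0):=1$, and $K_0:=0$, with $A_{0j}:=\{0\}$ and zero weight for $j\ne1$. Choose $a\ge1$ such that all nonzero elements of the sets $A_{rj}$ lie in $[1/a,a]$. We may take $a,\delta,\lb,\ub$ rational. Put
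\[
L:=\max_r\prod_j|A_{rj}|,\qquad \varepsilon:=\frac{\delta}{8a\ub LN}.
\]

Draw independent variables $\xi_{rj}\in A_{rj}$, for $r=0,\dots,h$ and all $j$, with $\PP(\xi_{rj}=t)$ proportional to $\varepsilon^{2\kappa_{rj}(t)}$. Write $\xi_r:=(\xi_{rj})_j$. Each normalizing constant lies between $1$ and $|A_{rj}|$, so
\begin{equation}\label{eq:gap}
\PP(\xi_r=\theta)\ge\varepsilon^{2K_r}/L\quad\text{for }\theta\in T_r,\qquad \PP(\xi_r\notin T_r)\le L\varepsilon^{2K_r+2}.
\end{equation}
Let $\pi_r:=\PP(\xi_0=\dots=\xi_{r-1}=0)>0$. The supplies are
\[
s_1:=1,\qquad s_j:=\pi_r\varepsilon^{2K_r+1}\quad\text{for }j\in B_r,\ r\ge1 .
\]
With $p:=\min_js_j\le\varepsilon$, define
\[
\eta:=\frac{\delta p}{8\ub N},\qquad \sigma:=\frac{\delta\lb p}{8a^2\ub hN},\qquad Z:=\frac{2aN}{\delta},\qquad H:=\frac Z\eta .
\]

Independently for each good $j$, the value $V_j$ is \emph{exceptional} with probability $\eta$ and \emph{regular} otherwise. A regular value is
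\[
V_j=\sigma^r\xi_{rj}+\nu_j,
\]
where $r$ is the least index with $\xi_{rj}\ne0$, and the first term is omitted if there is none. The $\nu_j$ are independent noise terms in $(0,\sigma^{h+1}]$. An exceptional value is an independent draw from $[0,2a]$ if $j<N$. For $j=N$ it is a draw from $[0,H]$ with mean at least $(1-\delta/2)H$. The coordinates of $V$ are independent, and only an exceptional value of good $N$ can exceed $2a$.

For a smooth economy, give the noise a smooth density with compact support in $(0,\sigma^{h+1})$, and give the exceptional values smooth positive densities. For finite support, put the noise and the exceptional values at the tops of their ranges. Then $V_j$ takes at most $2+\sum_r|A_{rj}|$ values, and all numbers have polynomial length when weights and thresholds are unary. The rest of the proof covers both cases.

Say that an agent has \emph{level} $r$ if all her values are regular, $\xi_0=\dots=\xi_{r-1}=0$, and $\xi_r\ne0$. For such an agent,
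\begin{equation}\label{eq:level}
\sigma^{-r}V=\xi_r+\zeta,\qquad\text{where }0\le\zeta_j\le2a\sigma\text{ for all }j .
\end{equation}

\emph{Step 2: Part (i).}
Let $X$ be feasible, with choices $y(V)$ in its convex hull. Fix $r\ge0$ and $\theta\in T_r$. Let $E$ be the event that the agent has level $r$ and $\xi_r=\theta$, and let $\bar y:=\E[y(V)\mid E]$. If $r=0$, then $\PP(E)\ge1-N\eta-\varepsilon^2\ge1-\delta/4$. If $r\ge1$, then \eqref{eq:gap} gives
\[
\PP(E)\ge(1-N\eta)\pi_r\varepsilon^{2K_r}/L\ge s_j/(2L\varepsilon)\qquad\text{for }j\in B_r .
\]
In both cases $\PP(E)\ge p$. The supply constraint gives $\bar y_j\le s_j/\PP(E)$ for all $j$, so $|\bar y|\le N/p$. On $E$, monotonicity and \eqref{eq:level} imply
\[
U_X(\theta)\le U_X(\sigma^{-r}V)=(\theta+\zeta)\cdot y(V)\le\theta\cdot y(V)+2a\sigma|y(V)| .
\]
Averaging over $E$ yields $U_X(\theta)\le\theta\cdot\bar y+\delta/4$.

If $r=0$, then $\theta\cdot\bar y=\bar y_1\le1/(1-\delta/4)\le1+\delta/2$. If $r\ge1$, then $\bar y_j\le2L\varepsilon$ for $j\in B_r$, and $\theta$ vanishes on later blocks. Since $\bar y$ lies in the convex hull of $X$,
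\[
\theta\cdot\bar y\le\theta^{<r}\cdot\bar y+2aLN\varepsilon\le U_X(\theta^{<r})+\delta/4 .
\]
This proves the two displayed inequalities in part (i). Finally, exceptional values of good $N$ contribute at most $\eta H\,U_X(e_N)=Z\,U_X(e_N)$ to welfare. All other values contribute at most $2a|s|\le2aN=Z\delta$.

\emph{Step 3: Part (ii).}
Let $X$ be as in the statement. Let $X^r$ be obtained from $X$ by removing all goods in blocks after $B_r$ from every option. With $\gamma:=\delta/(2h)$, offer the menu
\[
X':=\bigcup_{r=0}^h(1-\gamma)^rX^r .
\]
Consider an agent of level $r$ with $\xi_r=\theta$. Let $r^*:=r-1$ if $r\ge1$ and $\theta\in T_r$, and let $r^*:=r$ otherwise. Then $U_{X^{r^*}}(\theta)=U_X(\theta)$, by admissibility in the first case and because $\theta$ vanishes on later blocks in the second. Also $U_X(\theta)\ge\lb/a$, and so $2a\sigma N\ub\le\gamma U_X(\theta)$.

Measure her utility in units of $\sigma^r$. By \eqref{eq:level}, the submenu with index $r^*$ gives her at least $(1-\gamma)^{r^*}U_X(\theta)$. Any later submenu gives her at most
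\[
(1-\gamma)^{r^*+1}\big(U_X(\theta)+2a\sigma N\ub\big)\le(1-\gamma)^{r^*}(1-\gamma^2)\,U_X(\theta),
\]
which is strictly less. She therefore receives no good from a block after $B_{r^*}$.

Consequently, an agent receives a good $j\in B_r$ with $r\ge1$ only if one of her values is exceptional, or if $\xi_0=\dots=\xi_{r-1}=0$ and $\xi_r\notin T_r$. The latter case includes $\xi_r=0$. By \eqref{eq:gap}, these agents have mass at most $N\eta+L\varepsilon s_j$. Each receives at most $\ub$, and $\ub(N\eta+L\varepsilon s_j)\le s_j$. No option contains more than $1=s_1$ of good $1$. Hence $X'$ is feasible. Counting only agents with an exceptional value of good $N$,
\[
W(X')\ge\eta(1-\delta/2)H\,(1-\gamma)^h\,U_X(e_N)\ge(1-\delta)Z\,U_X(e_N).\qed
\]

\section{Omitted proofs from Section \ref{sec:dim}}

\subsection{Proof of Theorem \ref{thm:dim}(i)}

We may assume that $\C_N$ is nonempty and that $R:=\lfloor(N-1)/(2d+1)\rfloor\ge1$. By Hoeffding's inequality, at most a fraction $e^{-d/8}$ of the binary strings of length $d$ lie within Hamming distance $d/4$ of a given string. A greedy choice therefore yields $M+1$ strings at pairwise distances above $d/4$. Encode each bit by a pair of goods, exactly one of which is selected. On any set $D$ of $2d$ goods, this gives a set $\mathcal Z\subset\{0,1\}^D$ of $M+1$ vectors with
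\[
|z|=z\cdot z=d,\qquad z\cdot z'\le3d/4\quad\text{for }z\ne z' .
\]
Let $w_z:=\one_D+z$ and $P:=\{w_z:z\in\mathcal Z\}$. The class does not shatter $P$. Hence there is $\mathcal Z'\subset\mathcal Z$ such that every $X\in\C_N$ has $U_X(w_z)\le U_X(w_{z'})$ for some $z\in\mathcal Z'$ and $z'\notin\mathcal Z'$.

Let $Q:=\mathcal Z'\cup\{\frac7{12}\one_D\}$. We have $w_z\cdot z=2d$, $w_z\cdot z'\le7d/4$ for $z'\ne z$, and $w_z\cdot\frac7{12}\one_D=7d/4$. Thus $U_Q(w_z)$ equals $2d$ if $z\in\mathcal Z'$ and $7d/4$ otherwise. Every $X\in\C_N$ therefore scores at most $7/8$ on the test $(Q,P)$. Construct such a test on each of $R$ disjoint sets of $2d$ goods and apply Proposition~\ref{prop:mult}. \qed

\subsection{Proof of Theorem \ref{thm:dim}(ii)}

Choose units so that every supply equals one. Let $y$ be choices from $X$ that respect supply, and write $U:=U_X$ and $m_j:=U(e_j)$. Discard the goods with $m_j=0$ (the claim is trivial if none remain), and order the rest so that $m_1\le m_2\le\cdots$. Let $v_I$ be the restriction of $v$ to a set of goods $I$, and let $v_{<i}$ be its restriction to the goods before $i$. Then
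\[
\max_{j\in I}m_jv_j\le U(v_I)\le\sum_{j\in I}m_jv_j .
\]
Put $\gamma:=1/(4k)$ and $\lambda:=1/(8k^2)$. Since $\sum_{j\ge i}v_jy_j(v)\le U(v)\,|y(v)|/m_i$,
\begin{equation}\label{eq:small}
|y(v)|\le\gamma m_i\quad\Longrightarrow\quad U(v_{<i})\ge(1-\gamma)U(v).
\end{equation}

\emph{Step 1: The menu.}
Split the goods into consecutive groups of $k$, numbered $b=0,1,\dots$; the last group may be smaller. Let $z^b$ be the bundle that contains $m_j$ of every good $j$ in the groups before $b$. Suppose good $i$ has position $t\in\{1,\dots,k\}$ in group $b$, and let $I(i)$ consist of the first $t$ goods of that group. Form a set $\widehat X_i$ by restricting the options of $X$ to $I(i)$ and rounding each coordinate $j$ down to a multiple of $m_j/(4k^2)$. It has at most $(4k^2+1)^k$ elements. Define
\[
Y_i:=\lambda^b\Big((1-\gamma)^{2t}\widehat X_i+(k+1-t)z^b\Big),\qquad Y':=\{0\}\cup\bigcup_iY_i .
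\]
Then $Y'$ has at most $N(8k^2)^k$ options.

Fix a type $v$ and write $g_i:=U(v_{I(i)})$, $u_b:=v\cdot z^b$, and $f_i:=U_{Y_i}(v)$. Rounding costs at most $kg_i/(4k^2)=\gamma g_i$, so
\begin{equation}\label{eq:fi}
(1-\gamma)^{2t+1}g_i+(k+1-t)u_b\ \le\ \lambda^{-b}f_i\ \le\ (1-\gamma)^{2t}g_i+(k+1-t)u_b .
\end{equation}
Because $(1-\gamma)^{2k+1}\ge1/4$, this gives $\lambda^{-b}f_i\ge g_i/4+u_b$. For the last good, $g_i+u_b\ge U(v)$. Hence
\begin{equation}\label{eq:util}
U_{Y'}(v)\ge\lambda^{\lceil N/k\rceil-1}U(v)/4 .
\end{equation}

\emph{Step 2: Choices.}
A type with $U(v)=0$ values no option in $Y'$ and is given $0$. Any other type picks a favorite option from $Y_i$, where $i$ is the smallest index that maximizes $f_i$. I claim that $|y(v)|>\gamma m_i$.

Suppose not. For $i=1$, \eqref{eq:small} gives $U(v)=0$, a contradiction. For $i\ge2$, it gives $U(v_{<i})\ge(1-\gamma)g_i$, and there are two cases.

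If $t\ge2$, then $U(v_{<i})\le g_{i-1}+u_b$. By \eqref{eq:fi},
\[
\lambda^{-b}(f_{i-1}-f_i)\ge(1-\gamma)^{2t-1}\big(g_{i-1}+u_b-(1-\gamma)g_i\big)\ge0 .
\]
If $t=1$, then $U(v_{<i})\le u_b$, so \eqref{eq:fi} gives $f_i\le\lambda^b(k+1)u_b$. Since $u_b\le u_{b-1}+kg_{i-1}$,
\[
f_{i-1}\ge\lambda^{b-1}(g_{i-1}/4+u_{b-1})\ge\lambda^{b-1}u_b/(4k)=2k\lambda^bu_b\ge f_i .
\]
Both cases contradict the choice of $i$.

\emph{Step 3: Supply.}
Every coordinate of an option in $Y_i$ is at most $km_i$. By Step 2, type $v$ therefore receives at most $4k^2|y(v)|$ of each good. Since $\E|y(V)|\le N$, the menu $Y:=Y'/(4k^2N)$ is feasible. The utility bound follows from \eqref{eq:util}. \qed

\subsection{Proof of Corollary \ref{cor:size}}

When $M\ge N^2$, menus with $M$ options have dimension $M^{O(1)}$. Theorem~\ref{thm:dim}(i) then gives the upper bound for small enough $c$. For the lower bound, note that $N$ is large when $c$ is small, and let $k$ be the largest integer with $(8k^2)^k\le\sqrt M$. Then $1\le k\le N$, $k=\Theta(\log M/\log\log M)$, and $N(8k^2)^k\le M$. By Theorem~\ref{thm:dim}(ii),
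\[
\log(1/\rho)\le\lceil N/k\rceil\log(8k^2)+\log(2N).
\]
The first term is $O(N(\log\log M)^2/\log M)$. So is the second, as one sees by treating $\log M\le\sqrt N$ and $\sqrt N<\log M\le N$ separately. \qed

\section{Omitted proofs from Section \ref{sec:comp}}

I use two known results. In \emph{stochastic satisfiability}, the variables $x_1,\dots,x_n$ of a 3-CNF formula are set in order. Some are designated to be set by fair coins, and the others by a player who has seen all earlier values.

\begin{fact}[\citealp{shamir}; see also \citealp{cfls}]\label{fact:ssat}
It is PSPACE-hard to distinguish instances in which the player can satisfy the formula with probability one from instances in which she can do so with probability at most $1/2$.
\end{fact}

This is the public-coin interactive proof for PSPACE with perfect completeness. The verifier's final check is written as a 3-CNF formula whose auxiliary variables are set last by the player. Call the two kinds of instance \emph{winning} and \emph{losing}.

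\begin{fact}[\citealp{stock}]\label{fact:count}
Given a Boolean circuit whose outputs are nonnegative integers, the sum of its outputs over all inputs can be approximated within any fixed factor above one in polynomial time with a $\Sigma_2^p$ oracle.
\end{fact}

\subsection{Proof of Theorem \ref{thm:hard}}

\emph{Step 1: A walk that collects literals.}
Given an instance, build a layered directed graph. For each variable in order, add a layer with one branching node, followed by a layer with two \emph{write} nodes labeled by the variable's two literals. The branching node is a \emph{chance} node if the variable is random, and a \emph{choice} node otherwise. Next, for each clause, add a choice node followed by a layer of write nodes labeled by the clause's literals. A branching node leads to the write nodes of the next layer. A write node leads to the next branching node or, at the end, to a terminal node. The first node is the \emph{root}.

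A controller walks from the root to the terminal node. She picks the successor at choice nodes, while a fair coin picks it at chance nodes. For a node $t$ and a set $S$ of literals, let $G_t(S)$ be the least expected number of distinct labels outside $S$ that she meets when starting from $t$. It is zero at the terminal node. Otherwise, with $t'$ ranging over the successors of $t$,
\[
G_t(S)=\begin{cases}
\one\{\ell\notin S\}+G_{t'}(S\cup\{\ell\})&\text{at a write node with label }\ell,\\
\min_{t'}G_{t'}(S)&\text{at a choice node},\\
\frac12\sum_{t'}G_{t'}(S)&\text{at a chance node}.
\end{cases}
\]
Using the optimal strategy for $S$ when the set is $S'$ shows that $G_t(S')\le G_t(S)+|S\setminus S'|$. Equivalently,
\begin{equation}\label{eq:lip}
|S\cap S'|+G_t(S')\le|S|+G_t(S).
\end{equation}
In particular, $\max_SG_t(S)=G_t(\emptyset)$, which lies in $[1,2n]$ at every nonterminal node.

Let $G:=G_{\mathrm{root}}(\emptyset)$. The variable layers contribute exactly $n$ labels, which form an assignment. A further label can be avoided exactly when this assignment satisfies every clause. Thus $G=n$ for winning instances, and $G\ge n+1/2$ for losing ones.

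\emph{Step 2: The ladder.}
All blocks are single goods. After good $1$ come $R$ copies of the following $g$ goods: one for each of the $2n$ literals, and then one for each nonterminal node, ordered from the last layer to the root. Thus $N=1+gR$. Let $c_0:=1$, and let $c_i$ be the root good of copy $i$, so that $c_R=N$. By convention, $e_t:=0$ for the terminal node.

In copy $i$, the rung of literal $\ell$ is $\{e_{c_{i-1}}+e_\ell\}$. The rung of node $t$ consists of the vectors
\[
\one_S+\tau+e_t,
\]
where $S$ is a set of literals of the same copy and $\tau$ is supported on the successors of $t$, subject to the following restrictions.
\begin{itemize}
\item At a write node with label $\ell$, we require $\ell\in S$ and $\tau=e_{t'}$.
\item At a chance node, $S$ is arbitrary and $\tau=\frac12\sum_{t'}e_{t'}$.
\item At a choice node, $S$ is arbitrary and $\tau$ is any nonzero $0$--$1$ vector on the successors.
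\end{itemize}
The first two kinds of rung are product sets. The third has the form \eqref{eq:rung}: give weight one to the value $0$ at each successor, and set the threshold one below the number of successors. Apply the finite-support version of Lemma~\ref{lem:ladder} with $\delta:=1/(2N)$, $\lb:=1$, and $\ub:=(2n)^R$. I show that
\begin{equation}\label{eq:opt}
\tfrac12ZG^R\le\OPT\le2ZG^R .
\end{equation}

\emph{Step 3: The lower bound.}
Let $X^*$ consist of $e_1$ and, for every copy $i$, set of literals $S$, and layer $\Lambda$ (including the terminal one), the option
\[
x^{i,S,\Lambda}:=G^{i-1}\Big(\one_S+\sum_{t\in\Lambda}G_t(S)e_t\Big),
\]
made up of goods of copy $i$. Then $1\le U_{X^*}(e_j)\le\ub$ for all $j$. Moreover, $U_{X^*}(e_{c_i})=G^i$, and $U_{X^*}(e_\ell)=G^{i-1}$ for each literal of copy $i$. No option contains both $c_{i-1}$ and a literal of copy $i$, so the requirements of the literal rungs hold.

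Now let $\theta=\one_S+\tau+e_t$ belong to the rung of a node $t$ in copy $i$. Let $\Lambda$ be the layer of $t$, and let $\Lambda^+$ be the next layer. For each of the three kinds of node, $G_t(S)\le\sum_{t'}\tau_{t'}G_{t'}(S)$. The only options that can contain good $t$ are the $x^{i,S',\Lambda}$, and they contain no successor of $t$. By \eqref{eq:lip},
\[
\theta\cdot x^{i,S',\Lambda}=G^{i-1}\big(|S\cap S'|+G_t(S')\big)\le G^{i-1}\big(|S|+G_t(S)\big)\le(\theta-e_t)\cdot x^{i,S,\Lambda^+}.
\]
Hence $U_{X^*}(\theta)=U_{X^*}(\theta-e_t)$. The menu $X^*$ is admissible, and Lemma~\ref{lem:ladder}(ii) gives the first inequality in \eqref{eq:opt}.

\emph{Step 4: The upper bound.}
Let $X$ be feasible and put $\beta_i:=U_X(e_{c_i})$. Fix a copy $i$. By Lemma~\ref{lem:ladder}(i), each of its literals has $U_X(e_\ell)\le\beta_{i-1}+\delta$. I claim that if node $t$ is $j$ steps from the terminal node, then for all $S$,
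\[
U_X(\one_S+e_t)\le\big(|S|+G_t(S)\big)(\beta_{i-1}+\delta)+j\delta .
\]
For $j=0$ this is subadditivity. For $j\ge1$, monotonicity and Lemma~\ref{lem:ladder}(i) bound the left-hand side by $\delta$ plus
\begin{itemize}
\item $U_X(\one_{S\cup\{\ell\}}+e_{t'})$ at a write node;
\item $\min_{t'}U_X(\one_S+e_{t'})$ at a choice node;
\item $U_X(\one_S+\frac12\sum_{t'}e_{t'})\le\frac12\sum_{t'}U_X(\one_S+e_{t'})$ at a chance node, using convexity.
\end{itemize}
The claim follows by induction from the recursion for $G_t$. At the root, with $S=\emptyset$, it gives $\beta_i\le G(\beta_{i-1}+(g+1)\delta)$, because $G\ge1$ and $j\le g$. Since $\beta_0\le1+\delta$,
\[
W(X)\le Z(\beta_R+\delta)\le ZG^R\big(1+(2+R(g+1))\delta\big)\le2ZG^R .
\]

\emph{Step 5: Part (i).}
Choose $R$ polynomial in the size of the instance with $R^\varepsilon\ge2n(10+4g)$. Since $N\le2gR$, we have $R/(2n)\ge10+2N^{1-\varepsilon}$. Also $(1+1/(2n))^R\ge2^{R/(2n)}$. By \eqref{eq:opt},
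\[
\OPT\le2Zn^R\ \text{ for winning instances},\qquad \OPT\ge2^9\,4^{N^{1-\varepsilon}}Zn^R\ \text{ for losing ones}.
\]
The economy and $Z$ are computable in polynomial time. An approximation of $\OPT$ within a factor $2^{N^{1-\varepsilon}}$ therefore decides the problem in Fact~\ref{fact:ssat}.

\emph{Step 6: Part (ii).}
Under the hypothesis, losing instances can be recognized as follows. Guess a circuit of polynomial size that maps types to nonnegative rational allocations. Check incentive compatibility for all pairs of types, which is a coNP condition. Estimate welfare and the use of each good within a factor of two. Fact~\ref{fact:count} applies after the terms of these sums are scaled by a common power of two and rounded. Accept if each estimated use is at most $2s_j$ and estimated welfare exceeds $16Zn^R$.

For a losing instance, the assumed circuit is feasible and has welfare at least $2^9Zn^R$, so it is accepted. Conversely, dividing an accepted rule by four gives a feasible rule with welfare above $2Zn^R$, which is impossible for a winning instance. This is a $\Sigma_3^p$ procedure. Since PSPACE is closed under complement, $\mathrm{PSPACE}=\Sigma_3^p$. \qed

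\section{Omitted proofs from Section \ref{sec:disc}}

\subsection{Proof of Proposition \ref{prop:pos}}

Choose units so that every pure option has size one. The pure option mechanism then gives utility $\max_jv_j$, the mass choosing good $j$ is $s_j$, and $|s|=1$. Let $X$ be feasible, with choices $y$, and put $m_j:=U_X(e_j)$. A type whose highest value is for good $j$ has $v_j|y(v)|\ge U_X(v)\ge v_jm_j$. Hence
\[
\sum_js_jm_j\le\E|y(V)|\le1 .
\]
For part (i), this gives $U_X(v)\le(\max_jv_j)\sum_jm_j\le(\max_jv_j)/\mu$.

For part (ii), symmetry gives $s_j=1/N$, so $\sum_jm_j\le N$. As in the usual proofs of prophet inequalities, split values at the threshold $T$ with $\PP(V_1>T)=1/N$. Then
\[
W(X)\le T\,\E|y(V)|+\sum_jm_j\,\E(V_j-T)^+\le T+N\,\E(V_1-T)^+=\int_0^\infty\min\{1,N\,\PP(V_1>t)\}\,dt .
\]
The pure option mechanism has welfare $\int_0^\infty\big(1-(1-\PP(V_1>t))^N\big)\,dt$. The claim follows because $1-(1-q)^N\ge(1-1/e)\min\{1,Nq\}$ for all $q\in[0,1]$. \qed

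\end{document}
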